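\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\rk}{\mathrm{rk}\,}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\fin}{\nolinebreak\hspace{\stretch{1}}$\lhd$}
\newcommand{\qed}{\nolinebreak\hspace{\stretch{1}}$\Box$}

\begin{document}

\title{Kernel dimensions in the rational group rings of finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a number in $[0,1]$ equals $\dim_{L\G}\ker Q$ for some
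finitely presented, residually finite group $\G$ and some
$Q\in\bbQ\G$ if and only if it is computable. The group can always be
taken solvable. For arbitrary finitely presented groups we realize
every number whose first $n$ binary places can be approximated with
$2^{o(n^2)}$ changes of mind. These include Chaitin's $\Omega$, and
also numbers outside the field generated by the left-computable reals.
\end{abstract}

\tableofcontents

\parskip 7pt

\section{Introduction}

Let $\G$ be a countable group and $L\G$ its von Neumann algebra. A
matrix over the rational group ring $\bbQ\G$ acts by left
multiplication on columns with entries in $\ell^2(\G)$, and its kernel
has a von Neumann dimension; see L\"uck's book~\cite{Luc02} for
background. This paper concerns the following question.

\begin{quote}
Which real numbers occur as $\dim_{L\G}\ker Q$ with $Q\in\bbQ\G$ and
$\G$ finitely presented?
\end{quote}

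Once matrices are allowed in place of $Q$, these numbers are exactly
the $L^2$-Betti numbers of universal covers of closed
manifolds~\cite[Lemma 10.5]{Luc02}. Atiyah asked for irrational
examples in~\cite{Ati76}.

Austin~\cite{Aus13} showed that finitely \emph{generated} groups give
uncountably many kernel dimensions, and hence irrational ones.
Grabowski~\cite{Gra14} and Pichot, Schick and
\.Zuk~\cite{PicSchZuk15} then obtained every non-negative real from
such groups. Explicit irrational values occur for free lamplighter
groups~\cite{LehWag13} and for the lamplighter group
itself~\cite{Gra16}.

Finitely presented groups give only countably many values. Grabowski
showed that these contain all non-negative computable reals. Pichot,
Schick and \.Zuk obtained the numbers
$\beta_1+\beta_2\sum_k2^{-dn_k+k}$, for certain fixed rationals
$\beta_1,\beta_2$ and a fixed integer $d$, where $\{n_1<n_2<\ldots\}$
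is a computably enumerable set. These realization theorems pass through
Higman's embedding theorem, which preserves neither residual finiteness
nor solvability. In the other direction, the values for a finitely
presented residually finite group are always computable: see
Groth~\cite{Gro12} and L\"oh and Uschold~\cite{LohUsc22}.

Our results need a little terminology. A real number is
\textbf{left-computable} if it is the limit of an increasing computable
sequence of rationals, and \textbf{weakly computable} if it is a
difference of two left-computable numbers. The weakly computable
numbers form a field~\cite{AmbWeiZhe00}. This field contains all the
values for finitely presented groups listed above, since the sum of
Pichot, Schick and \.Zuk increases as the set is enumerated. The next
notion is a variant of the bounded computability surveyed
in~\cite{RetZhe21}.

\begin{dfn}\label{dfn:approx}
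A real number $\beta$ is \textbf{$h$-approximable} if there is a
computable integer-valued function $q(n,s)$ such that, for each $n$,
the sequence $q(n,0),q(n,1),\ldots$ changes value at most $h(n)$ times,
and its final value $q(n)$ satisfies $|q(n)-2^n\beta|\leq1$.
\end{dfn}

The case $h=0$ defines the computable numbers.

\begin{thm}\label{thm:main}
Let $\beta\in[0,1]$.
\begin{enumerate}
\item There are a finitely presented residually finite group $\G$ and
an element $Q\in\bbQ\G$ with $\dim_{L\G}\ker Q=\beta$ if and only if
$\beta$ is computable. In that case $\G$ can be taken solvable of
derived length at most $3$.
\item If $\beta$ is $2^{o(n^2)}$-approximable, then there are a
finitely presented group $\G$ and an element $Q\in\bbQ\G$ with
$\dim_{L\G}\ker Q=\beta$. One group $\G$ serves for all such $\beta$.
\item With no assumption on $\beta$, there are a finitely generated,
residually finite, solvable group $\G$ and an element $Q\in\bbQ\G$ with
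$\dim_{L\G}\ker Q=\beta$.
\end{enumerate}
\end{thm}

The bound $3$ in part 1 cannot be lowered; see the remark at the end of
Section~\ref{sec:dims}. Adding a zero block to $Q$ raises the dimension
by an integer. So~\cite[Lemma 10.5]{Luc02}, L\"uck's approximation
theorem~\cite{Luc94}, and Lemma~\ref{lem:reals} and
Proposition~\ref{prop:upper} below give the following.

\begin{cor}
\begin{enumerate}
\item The $L^2$-Betti numbers of closed manifolds with residually
finite fundamental group are exactly the non-negative computable reals.
Equivalently, these are exactly the limits of $b_j(M_i;\bbQ)/[M_i:M]$
along towers of finite regular covers $M_i$ of closed manifolds $M$
with $\bigcap_i\pi_1(M_i)=1$.
\item Every non-negative weakly computable real, such as Chaitin's
$\Omega$, is an $L^2$-Betti number of the universal cover of a closed
manifold. So is some real that is not weakly computable. \qed
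\end{enumerate}
\end{cor}

The proof divides the work between the factors of a product
$\La\times H$. The factor $\La$ runs a program which, on input $n$,
writes down an element $\Phi_n\in\bbQ H$, and the kernel dimension
records a weighted sum of the ranks of the $\Phi_n$. Running a Turing
machine inside a group ring is Grabowski's idea~\cite{Gra14}, and it
builds on the Fourier analysis of~\cite{Aus13}. We need two additional
features: our machine has an output, and it writes on its tapes by
linear maps, so that $\La$ is a solvable linear group. Part 1 then
follows by taking for $H$ the groups of Kharlampovich, Myasnikov and
Sapir~\cite{KhaMyaSap17}.

The main new construction is the one for part 2. It is an element of
length $2^{O(n)}$ in the group ring of a finite group, whose rank can
be switched between two values $2^{n^2}-1$ times by imposing more and
more central relations.

\subsubsection*{Remark}

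Part 1 is a complete answer for residually finite groups. Part 2 is
not a complete answer to the general question, and we do not settle
the torsion-free case of Atiyah's question.
Section~\ref{sec:closing} describes what remains.

\section{Some preliminary reductions}\label{sec:prelims}

We write $\tau$ for the canonical trace on $L\G$, and $\Tr$ for its
unnormalized extension to matrices. The \textbf{rank} $\rk T$ of
$T\in M_k(L\G)$ is the trace of the support projection of $TT^\ast$.
Thus $\dim_{L\G}\ker T=k-\rk T$. Neither quantity changes when $\G$ is
replaced by a larger group, so we often omit the group from the
notation.

If $U$ is an elementary Abelian $2$-group with compact dual $X$, the
Fourier transform identifies $\bbQ U$ with the locally constant
rational functions on $X$. Under this identification $\tau$ is
integration against the Haar probability measure $m_X$. If a group $D$
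acts on $X$ by continuous automorphisms, then $g1_Cg^{-1}=1_{gC}$ in
$\bbQ(U\rtimes D)$ for $g\in D$ and clopen $C\subseteq X$.

We will also need some standard central extensions. Let $Z$ be an
elementary Abelian $2$-group, $J$ a set, and $\omega:J\times J\to Z$ a
symmetric function that is trivial on the diagonal. Consider the group
generated by a central copy of $Z$ and involutions $a_j$, $j\in J$,
subject to $[a_i,a_j]=\omega(i,j)$. It is a central extension of
$\bbZ_2^{\oplus J}$ by $Z$, so in particular $Z$ embeds in it. To see
this, order $J$ and use the bilinear cocycle that equals $\omega(i,j)$
for $i>j$ and is trivial on the other pairs of basis vectors.
Permutations of $J$ that preserve $\omega$ induce automorphisms fixing
$Z$.

The following facts about real numbers are of a familiar kind, and we
include the proofs for completeness.

\begin{lem}\label{lem:reals}
\begin{enumerate}
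\item If $\beta$ is $h$-approximable and $a,b\in\bbQ$, then $a\beta+b$
is $h(\,\cdot+m)$-approximable for some $m$.
\item Every weakly computable real is $O(2^n)$-approximable.
\item Some real in $[0,1]$ is $O(n2^n)$-approximable but not
$O(2^n)$-approximable.
\end{enumerate}
\end{lem}

\textbf{Proof}\quad For 1, take $2^m\geq2|a|$ and round
$a2^{-m}q(n+m,s)+2^nb$ to a nearest integer.

For 2, write $\beta$ as the limit of a computable sequence of rationals
$r_s$ of finite total variation. Keep the current guess while it lies
within $1$ of $2^nr_s$, and otherwise reset it to an integer nearest to
$2^nr_s$. Between two resets the sequence varies by at least
$2^{-n-1}$.

For 3, list the programs for functions of two variables as
$q_1,q_2,\ldots$, each appearing infinitely often. For each $e$,
compute $q_e(5e,s)$ for $s=0,1,\ldots$, ignoring all changes after the
first $e2^{5e}$. Start with $d_e=0$. Whenever a new value appears,
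choose $d_e\in\{0,1\}$ so that $4d_e$ is at distance at least $2$ from
that value modulo $8$. Using the final choices, put
$\beta:=\sum_{e\geq1}4d_e2^{-5e}$.

Modulo $8$, the number $2^{5e}\beta$ lies within $1/4$ of $4d_e$. If a
program makes $O(2^n)$ changes, then it appears as some $q_e$ for which
no change is ignored, so it fails to approximate $\beta$ at $n=5e$. On
the other hand, truncating the sum at $5e\leq n+5$ shows that $\beta$
is $O(n2^n)$-approximable. \qed

The next lemma allows us to work with matrices and to disregard
rational constants.

\begin{lem}\label{lem:scaling}
Let $\mathcal R$ be a set of reals closed under rational affine maps.
Let $\mathcal G$ be a class of groups closed under direct products with
finite metabelian groups. Suppose there are $k\geq1$ and rationals $c$
and $\gamma\neq0$ such that, for every $\xi\in\mathcal R\cap[0,1]$,
some $\G\in\mathcal G$ and $A\in M_k(\bbQ\G)$ satisfy
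\[\dim\ker A=c+\gamma\xi.\]
Then every $\beta\in\mathcal R\cap[0,1]$ equals $\dim\ker Q$ for some
$\G'\in\mathcal G$ and $Q\in\bbQ\G'$.
\end{lem}

\textbf{Proof}\quad We may assume $0<\beta<1$. Choose a small dyadic
rational $r>0$, and then a dyadic rational $r'$, so that
\[\beta=r'+2^{-k}r(c+\gamma\xi)\quad\hbox{for some }\xi\in[0,1].\]
Then $\xi\in\mathcal R$. Since $r'=\beta+O(r)$, we have $r'\geq0$ and
$r+r'\leq1$ if $r$ is small enough. Take $\G$ and $A$ for this $\xi$.

In $\bbQ(\bbZ_2\wr\bbZ_k)$, let $e_i$ be the idempotent of the
character of $\bbZ_2^k$ that is non-trivial only on the $i$th
coordinate, and let $\sigma$ be the cyclic shift. The elements
$\sigma^{i-j}e_j$ are matrix units, and the diagonal ones have trace
$2^{-k}$. They define a $\ast$-embedding $\iota$ of $M_k(\bbQ\G)$ into
$\bbQ(\G\times(\bbZ_2\wr\bbZ_k))$ with $\tau\circ\iota=2^{-k}\Tr$.

For large $m$ there are orthogonal projections
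$p,p'\in\bbQ(\bbZ_2^m)$ with traces $r,r'$. Then
\[Q:=p\big(\iota(A)+1-\iota(1)\big)+(1-p-p')\]
lies in the group ring of $\G\times(\bbZ_2\wr\bbZ_k)\times\bbZ_2^m$,
and its kernel has dimension $2^{-k}r\dim\ker A+r'=\beta$. \qed

\section{Construction of the operators}\label{sec:operators}

For group elements $u$ and $s$ we write
\[[u|s]:=\tfrac12(1+s)+\tfrac12u(1-s).\]
When $s$ is an involution commuting with $u$, this operator acts as $1$
where $s=1$ and as $u$ where $s=-1$.

\begin{dfn}[Printable formulas]
A \textbf{formula} in letters $h_1,\ldots,h_d$ is an expression
$1\pm F_1F_2\cdots F_N$, where each $F_j$ is either a word in the
$h_i^{\pm1}$ or has the form $[u|s]$ for two such words. A sequence
$(\Phi_n)_{n\geq1}$ of words or formulas is \textbf{printable} if some
deterministic Turing machine, given $n$ in unary, writes $\Phi_n$ on a
write-only output tape and halts, using $O(n)$ cells of work space.
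\end{dfn}

\begin{prop}\label{prop:transfer}
Let $(\Phi_n)$ be a printable sequence of formulas. There are positive
integers $k,\kappa,\kappa'$ and a finitely presented, residually
finite, solvable group $\La$ of derived length at most $3$ with the
following property. For every countable group $H$ and every choice of
values in $H$ for the letters, there is
$A\in M_k(\bbQ(\La\times H))$ such that
\begin{equation}\label{eq:transfer}
\dim\ker A=3-\sum_{n\geq1}2^{-\kappa n-\kappa'}\,\rk\Phi_n.
\end{equation}
\end{prop}

It will matter that $k$, $\kappa$ and $\kappa'$ do not depend on $H$.
The proof occupies the rest of this section.

\subsection{Formulas as products of matrices}

Let $E:=\diag(1,1,0)$ and
\[J:=\begin{pmatrix}1&0&0\\0&1&1\\0&1&-1\end{pmatrix},\quad
J_\pm:=\begin{pmatrix}1&\pm1&0\\0&0&0\\0&0&0\end{pmatrix}.\]
Direct multiplication gives
\begin{align*}
\diag(1,[u|s],0)&=E\,J^{-1}\,\diag(1,1,u)\,J\,\diag(1,1,s)\,J\,E,\\
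\diag(1\pm F,0,0)&=J_\pm\,\diag(1,F,0)\,J_+^{\ast}.
\end{align*}
So $W_n:=\diag(\Phi_n,0,0)$ is a product of matrices from the finite
list
\[E,\quad J^{\pm1},\quad J_\pm,\quad J_+^\ast,\quad
\diag(1,h_i^{\pm1},0),\quad\diag(1,1,h_i^{\pm1}).\]
We call these matrices \textbf{gates}. Translating a formula into a
word in the gates needs only finite memory. Hence some machine prints,
from left to right and in space $O(n)$, a word in the gates whose
product is $W_n$.

By the usual simulations we may put this machine in the following form.
It has a read-only input tape carrying $10^{n-1}1$ in cells
$0,\ldots,n$. The input head stays in those cells, and starts and
finishes at $0$. It also has $r$ binary work tapes, initially zero,
whose heads start at $0$ and stay in $[-n,n]$. In one step it inspects
one scanned cell and changes state. It may then move one head or flip
one scanned work cell, and it prints one gate or the identity matrix.

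\subsection{A linear group that runs the machine}

Let $X:=(\bbF_2^\bbZ)^{2r+1}$, with points
$(y_0;x_1,y_1;\ldots;x_r,y_r)$. We regard $y_0$ as the input tape, the
$x_i$ as the work tapes, and position $0$ of each sequence as its
scanned cell. The remaining sequences $y_i$ will be used for writing.

Let $D$ be the group of automorphisms of $X$ generated by the shifts of
the individual sequences and by the maps $\theta_i$ that replace $x_i$
by $x_i+y_i$. Put $\La_0:=\widehat X\rtimes D$.

\begin{lem}
The group $\La_0$ embeds in a finitely presented, residually finite,
solvable group $\La$ of derived length $3$.
\end{lem}

\textbf{Proof}\quad Let $\mathcal O:=\bbF_2[t,t^{-1},(1+t)^{-1}]$, and
let $B$ be the group of upper triangular matrices in
$\mathrm{GL}_3(\mathcal O)$. The group $\La_0$ is a direct product of
one factor for $y_0$ and one for each pair $(x_i,y_i)$.

For such a pair, the dual group is $\bbF_2[t^{\pm1}]^2$. The two shifts
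act on it by diagonal matrices, and $\theta_i$ acts by an elementary
matrix. With a suitable order of the coordinates, the corresponding
affine group lies in $B$. The factor for $y_0$ embeds in $B$ in the
same way. So $\La_0\leq\La:=B^{r+1}$.

Bux~\cite{Bux04} proved that the Borel subgroup of a Chevalley group
over the $S$-integers of a global function field has type $F_{|S|-1}$.
Here $|S|=3$, so $B\cap\mathrm{SL}_3(\mathcal O)$ is finitely
presented. The quotient of $B$ by this subgroup is
$\mathcal O^\times\cong\bbZ^2$, so $B$ is finitely presented too.
Finally, $B$ has derived length $3$, and it is residually finite by
Mal'cev's theorem on finitely generated linear groups. \qed

For $n\geq1$ let $C_n\subseteq X$ be the cylinder defined by these
conditions:
\begin{itemize}
\item $y_0$ reads $10^{n-1}1$ on $[0,n]$;
\item each $x_i$ vanishes on $[-n,n]$;
\item for $i\geq1$, we have $y_i(0)=1$, and $y_i$ vanishes elsewhere on
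$[-2n,2n]$.
\end{itemize}
These cylinders are disjoint, and
\[m_X(C_n)=2^{-\kappa n-\kappa'},\quad\hbox{where}\quad
\kappa:=6r+1,\quad\kappa':=2r+1.\]

We now describe a finite automaton that can be started at any point of
$X$. It works in two stages.

In the first stage it checks that $y_0(0)=1$, and searches to the right
for the next $1$. If this is found at position $n$, the automaton can
count out $n$ steps on any other sequence by moving the input head from
one of these two markers to the other. In this way it inspects all the
cells that define $C_n$, and no others. If one has the wrong value, it
stops without accepting. Otherwise it returns every sequence to its
initial position. This stage prints only identity matrices.

In the second stage it imitates the machine, and accepts when the
machine halts. Head movements are carried out by shifts, and a flip on
the $i$th work tape by $\theta_i$. This imitation is faithful. Indeed,
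$y_i$ is not shifted during this stage, so $\theta_i$ flips the scanned
cell of $x_i$ and alters no other cell within distance $2n$ of it. In
particular it alters no other cell of the original window $[-n,n]$.

Therefore the automaton accepts exactly the points of $\bigcup_nC_n$.
The set $C_n$ consists precisely of the points that produce one
particular run. Let $\ell_n$ be the length of that run, and let
$g_n\in D$ be the composite of the automorphisms applied during it. The
product of the matrices printed during the run is $W_n$. The input tape
ends as it began, so the sets $g_nC_n$ are also pairwise disjoint.

\subsection{Computation of the kernel}

Let $\Sigma$ be the set of states, with initial state $\sigma_0$ and
accepting state $\sigma_1$. An instruction of the automaton has this
form: in state $\sigma$, if the current point lies in $C$, then apply
$g\in D$, print $G$ and pass to state $\sigma'$. Here $C$ is the
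cylinder specifying the value of the inspected cell. No instruction
starts from $\sigma_1$.

Define a $\Sigma\times\Sigma$ matrix $K$, with entries in
$\bbQ\La\otimes M_3(\bbQ H)$, by
\[K_{\sigma,\sigma'}:=\sum1_Cg^{-1}\otimes G,\]
where the sum is over the instructions leading from $\sigma$ to
$\sigma'$. Since
\[1_Cg^{-1}\cdot1_{C'}(g')^{-1}=1_{C\cap g^{-1}C'}\,(g'g)^{-1},\]
the entries of $K^j$ are sums over runs of length $j$. Fix a rational
$\varepsilon>0$ with $\varepsilon\|K\|<1$. The Neumann series gives
\[R:=\big((1-\varepsilon K)^{-1}\big)_{\sigma_0,\sigma_1}
=\sum_{n\geq1}\varepsilon^{\ell_n}\,1_{C_n}g_n^{-1}\otimes W_n.\]
The sets $g_nC_n$ are disjoint, so the cross terms in $RR^\ast$ vanish:
\[RR^\ast=\sum_{n\geq1}\varepsilon^{2\ell_n}\,1_{C_n}\otimes W_nW_n^\ast.\]
The sets $C_n$ are disjoint too, so
\[\rk R=\sum_{n\geq1}m_X(C_n)\,\rk W_n
=\sum_{n\geq1}2^{-\kappa n-\kappa'}\,\rk\Phi_n.\]

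Finally let $\iota_j:\ell^2(\La\times H)^3\to\ell^2(\La\times H)^{3|\Sigma|}$
be the inclusion of the block indexed by $\sigma_j$, and put
\[A:=\begin{pmatrix}1-\varepsilon K&\iota_1\\ \iota_0^\ast&0\end{pmatrix}.\]
This is a square matrix over $\bbQ(\La\times H)$ of size
$k:=3|\Sigma|+3$. A pair $(f,v)$ lies in its kernel if and only if
$f=-(1-\varepsilon K)^{-1}\iota_1v$ and $Rv=0$. Hence
$\dim\ker A=3-\rk R$, which proves Proposition~\ref{prop:transfer}.
\qed

\section{Computation of some ranks}\label{sec:ranks}

We now supply the groups $H$ and the formulas.

\subsection{Residually finite groups}

If $w$ has finite order $p$, then $\rk(1-w)=1-1/p$. So words whose
triviality can be prescribed give formulas whose ranks can be
prescribed. For finitely presented groups we quote such words
from~\cite{KhaMyaSap17}; see also the survey~\cite{Sap15}.

\begin{thm}[Kharlampovich, Myasnikov and Sapir]\label{thm:KMS}
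There are a prime $p$ and a printable sequence of words $(w_n)$ with
the following property. For every decidable set $I\subseteq\bbN$ there
are a finitely presented, residually finite, solvable group $H$ of
derived length at most $3$, and values in $H$ for the letters, such
that $w_n=1$ when $n\in I$ and $w_n$ has order $p$ when $n\notin I$.
\end{thm}

We indicate where this statement is found in their paper, using the
numbering of the arXiv version. In Section 2 they associate to $I$ a
`sym-universally halting' Minsky machine $M$ with three counters, which
accepts the input $(n,0,0)$ exactly when $n\in I$. In Section 4 they
build from $M$ a finitely presented solvable group $G(M)$ of derived
length $3$, which is residually finite by their Theorem 4.17.
Configurations of $M$ are represented by elements of an Abelian normal
subgroup of exponent $p$. By their Theorem 4.3, an input configuration
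and the stop configuration give the same element exactly when the input
is accepted. The word $w_n$ is the quotient of the words for these two
configurations.

The word for the input $(n,0,0)$ is obtained from one generator by
applying $n$ times a substitution $f\mapsto f\ast a_1$, and then taking
commutators with three further generators. Here $f\ast a_1$ is a fixed
product of conjugates of $f^{\pm1}$ by generators and their inverses.
This recipe does not depend on $I$, and a recursion of depth $n$ prints
the result in space $O(n)$.

If finite generation suffices, a variant of P.~Hall's
centre-by-metabelian groups~\cite{Hal54} handles arbitrary sets.

\begin{lem}\label{lem:Hall}
For every $I\subseteq\bbN$ there is a residually finite solvable group
generated by two elements $a,t$, in which
$w_n:=[a,t^{2^n}at^{-2^n}]$ is trivial for $n\in I$ and has order $2$
for $n\notin I$.
\end{lem}

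\textbf{Proof}\quad Let $Z$ be the elementary Abelian $2$-group on
generators $z_m$, $m\geq1$, with the relations $z_{2^n}=1$ for
$n\in I$. Adjoin involutions $a_i$, $i\in\bbZ$, with
$[a_i,a_j]=z_{|i-j|}$ for $i\neq j$, as in Section~\ref{sec:prelims}.
Extend by the shift $t$, and put $a:=a_0$. Then $w_n=z_{2^n}$. The
quotient by $Z$ is the lamplighter group, which is metabelian and
residually finite.

It remains to separate from $1$ an element $z=\prod_{m\in F}z_m$, where
$F$ is finite, non-empty and disjoint from $\{2^n:n\in I\}$. Fix
$m_0\in F$, and let $N$ be a power of $2$ greater than $2\max F$. Modulo
$N$, neither $m_0$ nor $-m_0$ is congruent to $0$, to another member of
$F$, or to $2^n$ with $n\in I$.

Form the finite group generated by involutions $a_i$, $i\in\bbZ_N$, a
central involution $\zeta$, and the cyclic shift, in which
$[a_i,a_j]$ equals $\zeta$ if $i-j\equiv\pm m_0$ and is trivial
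otherwise. Reducing indices modulo $N$ gives a homomorphism to this
group, and it sends $z$ to $\zeta$. \qed

\subsection{A rank that can be switched many times}

\begin{prop}\label{prop:switch}
Given $n\geq1$, one can compute a finite group $P_n$, an element
$\Phi_n\in\bbQ P_n$, and central subgroups
\[Y_0\leq Y_1\leq\cdots\leq Y_{2^{n^2}-1}\]
such that the image of $\Phi_n$ in $\bbQ(P_n/Y_N)$ has rank $1/2$ for
even $N$ and rank $1/2+2^{-n-1}$ for odd $N$.
\end{prop}

The idea is to regard a character of the centre as a table of bits. The
element $\Phi_n$ makes $n$ rounds of queries to this table, and each
round looks at a part of the table determined by all the earlier
answers. A round costs only three repetitions of the preceding ones.
Using commutators to compute in this way is reminiscent of Barrington's
theorem~\cite{Bar89}.

Put $m:=2^n$. Let $\A$ be the elementary Abelian $2$-group with basis
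$s_{j,i}$, where $1\leq j\leq n$ and $1\leq i\leq m$. We call its
elements \textbf{addresses}, and write them as
$a=\prod s_{j,i}^{a_{j,i}}$ with $a_{j,i}\in\{0,1\}$. Let $\A_j$ be the
subgroup spanned by the $s_{j',i}$ with $j'\leq j$, and let $a|_j$ be
the coordinate projection of $a$ to $\A_j$.

For $1\leq j\leq n+1$, $1\leq i\leq m$ and $a\in\A_{j-1}$, take
involutions $u_{j,i,a}$, $v_{j,i,a}$ and $z_{j,i,a}$. Let $Z$ be the
elementary Abelian group having the $z_{j,i,a}$ as a basis. Form the
central extension of Section~\ref{sec:prelims} in which
\[[u_{j,i,a},v_{j,i,b}]=z_{j,i,ab}\]
and all other pairs of generators commute. An address $b$ acts on this
group by multiplying the last index of $u_{j,i,a}$ and of $v_{j,i,a}$
by $b|_{j-1}$, and fixing $Z$. This preserves the relations because
$\A$ has exponent $2$.

Let $P_n$ be the semidirect product with $\A$. Then $Z$ is central in
$P_n$, and $P_n$ is generated by the elements $s_{j,i}$,
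$u_{j,i}:=u_{j,i,1}$ and $v_{j,i}:=v_{j,i,1}$. Note that $s_{j,i'}$
commutes with every $u_{j,i,a}$ and $v_{j,i,a}$, since
$s_{j,i'}|_{j-1}=1$.

Define $D_0:=1$ and, for $1\leq j\leq n$,
\begin{gather}
U_j:=\prod_{i=1}^m[u_{j,i}|s_{j,i}],\qquad V_j:=\prod_{i=1}^mv_{j,i},\nonumber\\
D_j:=U_j\,D_{j-1}\,V_j\,D_{j-1}\,U_j\,D_{j-1}\,V_j.\label{eq:D}
\end{gather}
Finally put
\begin{equation}\label{eq:Phi}
\Phi_n:=1+\big(u_{n+1,1}\,D_n\,v_{n+1,1}\,D_n\big)^2.
\end{equation}

Each character $\chi$ of $Z$ has a central idempotent
$e_\chi\in\bbQ P_n$. It also determines an address $a=a(\chi)$, by the
following recursion on $j$:
\[(-1)^{a_{j,i}}=\chi(z_{j,i,a|_{j-1}}).\]

\begin{lem}\label{lem:address}
With $a=a(\chi)$, we have $e_\chi D_j=e_\chi\,a|_j$ for $0\leq j\leq n$,
and
\[e_\chi\Phi_n=\big(1+\chi(z_{n+1,1,a})\big)e_\chi.\]
\end{lem}

\textbf{Proof}\quad We calculate in $e_\chi\bbQ P_n$ and use induction
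on $j$. Suppose that $D_{j-1}=\alpha$, where $\alpha:=a|_{j-1}$. Put
\[V':=\alpha V_j\alpha=\prod_iv_{j,i,\alpha},\qquad
\pi_i:=\tfrac12(1+s_{j,i}).\]
The involution $V'$ commutes with each $\pi_i$, and conjugates
$u_{j,i}$ to $(-1)^{a_{j,i}}u_{j,i}$. The elements $u_{j,i}$ and
$\pi_i$, $1\leq i\leq m$, all commute with one another. Therefore
\begin{align*}
U_j\,(V'U_jV')
&=\prod_i\big(\pi_i+u_{j,i}(1-\pi_i)\big)
\big(\pi_i+(-1)^{a_{j,i}}u_{j,i}(1-\pi_i)\big)\\
&=\prod_i\big(\pi_i+(-1)^{a_{j,i}}(1-\pi_i)\big)
=\prod_is_{j,i}^{a_{j,i}}.
\end{align*}
Since $\alpha^2=1$, equation~(\ref{eq:D}) reads
$D_j=U_jV'U_jV'\alpha$, and this is $a|_j$.

In particular $D_n=a$. So the square in~(\ref{eq:Phi}) equals
$(u_{n+1,1}v_{n+1,1,a})^2=z_{n+1,1,a}$. \qed

\textbf{Proof of Proposition~\ref{prop:switch}}\quad For an address
$a$, let $\lambda_j(a)$ be the least $i$ with $a_{j,i}=1$, or $m+1$ if
there is none. Write $\lambda(a):=(\lambda_1(a),\ldots,\lambda_n(a))$.
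List the $m^n=2^{n^2}$ elements of $\{1,\ldots,m\}^n$ in lexicographic
order as $c^{(0)}<c^{(1)}<\ldots$. Let $Y_N$ be generated by the
following basis elements of $Z$:
\begin{itemize}
\item those $z_{j,i,a}$ with $j\leq n$ for which
\[(\lambda_1(a),\ldots,\lambda_{j-1}(a),i)<_{\mathrm{lex}}
(c^{(N)}_1,\ldots,c^{(N)}_j);\]
\item those $z_{n+1,1,a}$ for which $\lambda(a)=c^{(N')}$ for some odd
$N'\leq N$.
\end{itemize}
These subgroups increase with $N$.

In $\bbQ(P_n/Y_N)$, the idempotent $e_\chi$ vanishes unless $\chi$ is
trivial on $Y_N$, and the remaining idempotents have equal traces. By
Lemma~\ref{lem:address}, the rank of $\Phi_n$ is therefore the
probability that
\[\chi(z_{n+1,1,a(\chi)})=1,\]
where $\chi$ equals $1$ on the listed basis elements and takes
independent uniform signs on the others.

Write $c:=c^{(N)}$ and $a:=a(\chi)$, and reveal the signs in order of
increasing $j$. Suppose that $\lambda(a)$ agrees with $c$ in its first
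$j-1$ places. Then $z_{j,i,a|_{j-1}}$ is listed precisely when $i<c_j$.
Hence $\lambda_j(a)\geq c_j$, with equality having conditional
probability $1/2$. It follows that $\lambda(a)\geq_{\mathrm{lex}}c$
always, and that $\lambda(a)=c$ with probability $2^{-n}$.

Consequently $z_{n+1,1,a}$ is listed if and only if $\lambda(a)=c$ and
$N$ is odd. In every other case its sign is uniform, given the signs
that determine $a$. So the probability is $1/2$ for even $N$, and
$2^{-n}+\frac12(1-2^{-n})$ for odd $N$. \qed

We now put all these finite groups inside one finitely presented group.
Call $f:\bbN\to\{0,1\}$ \textbf{admissible} if $f(n)=\lim_sf(n,s)$ for
a computable $\{0,1\}$-valued function $f(n,s)$ such that, for every
$n\geq1$, we have $f(n,0)=0$ and $f(n,\cdot)$ changes value fewer than
$2^{n^2}$ times.

\begin{cor}\label{cor:switch}
There is a printable sequence of formulas $(\Phi_n)$ in three letters
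with the following property. For every admissible $f$ there are a
finitely presented group and values in it for the letters such that
\[\rk\Phi_n=\tfrac12+2^{-n-1}f(n)\quad\hbox{for all }n\geq1.\]
\end{cor}

\textbf{Proof}\quad Let $N(n)$ be the number of changes of
$f(n,\cdot)$, so that $f(n)$ is the parity of $N(n)$. Put
\[G:=\bigoplus_{n\geq1}P_n/Y_{N(n)}.\]
This group has a computably enumerable presentation on the generators
$s_{j,i}$, $u_{j,i}$, $v_{j,i}$ of the various $P_n$. To obtain it, list
the relations of each $P_n$ and the commutation relations between
different factors, and add the generators of $Y_N\leq P_n$ as relators
when the $N$th change of $f(n,\cdot)$ appears.

Name these generators $g_l$, as follows. For a generator of $P_n$, the
binary expansion of $l$ consists of a leading $1$, two bits for the
letter $s$, $u$ or $v$, and $n+1$ bits for each of $j$ and $i$. Put
$g_l:=1$ for all other $l\geq0$.

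Following Higman, Neumann and Neumann~\cite{HigNeuNeu49}, let
\[H:=\big\langle G,h_1,h_2,h_3\ \big|\
h_3h_1^{-l}h_2h_1^lh_3^{-1}=g_lh_2^{-l}h_1h_2^l\ \ (l\geq0)\big\rangle.\]
The families $(h_1^{-l}h_2h_1^l)_l$ and $(g_lh_2^{-l}h_1h_2^l)_l$ are
both free in $G\ast\langle h_1,h_2\rangle$, as one sees by killing $G$.
So $H$ is an HNN extension and contains $G$. It is generated by
$h_1,h_2,h_3$, because
\begin{equation}\label{eq:g}
g_l=h_3h_1^{-l}h_2h_1^lh_3^{-1}h_2^{-l}h_1^{-1}h_2^l.
\end{equation}
Its relations are computably enumerable, so Higman's
theorem~\cite{Hig61} embeds it in a finitely presented group.

Substitute~(\ref{eq:g}) into~(\ref{eq:D}) and~(\ref{eq:Phi}). The
resulting formulas do not depend on $f$, and they have the required
ranks by Proposition~\ref{prop:switch}. They are also printable. The
recursion~(\ref{eq:D}) has depth $n$ and needs bounded memory at each
level, while printing $U_j$, $V_j$ and the words~(\ref{eq:g}) needs a
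bounded number of counters with $O(n)$ bits. \qed

\section{Realizing and bounding von Neumann dimensions}\label{sec:dims}

We begin with the upper bound. The estimate behind it goes back to
L\"uck~\cite{Luc94}, and its last assertion is contained
in~\cite{Gro12,LohUsc22}.

\begin{prop}\label{prop:upper}
Let $\G$ be a finitely presented sofic group and $A$ a matrix over
$\bbQ\G$. Then $\dim\ker A$ is $h$-approximable for some $h$ with
$\log\log h(n)=O(2^n)$. If $\G$ has solvable word problem, then
$\dim\ker A$ is computable.
\end{prop}

\textbf{Proof}\quad Clear denominators, and put
$\Delta:=A^\ast A\in M_k(\bbZ\G)$. Let $\nu$ be its spectral measure,
and let $T\geq2$ be an integer bound for its norm. Elek and
Szab\'o~\cite{EleSza05} proved that
$\int_{(0,T]}\log x\,d\nu(x)\geq0$ for sofic $\G$. Hence
$\nu((0,\delta])\leq k\log T/\log(1/\delta)$ for $0<\delta<1$. Taking
$\delta=m^{-1/2}$ gives
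\[0\leq\Tr\big((1-\Delta/T)^m\big)-\dim\ker A
\leq\frac{2k\log T}{\log m}+ke^{-\sqrt m/T}.\]
This is at most $2^{-n-1}$ when $m=2^{C2^n}$ for a suitable integer
$C$.

On expanding the power, the trace becomes a rational linear combination
of the indicators of the statements `$w=1$ in $\G$', for $2^{O(m)}$
words $w$. Enumerate the trivial words, and at each stage round $2^n$
times the current value of this combination. The result changes at most
$2^{O(m)}$ times. If the word problem is solvable, the trace can be
computed outright. \qed

\textbf{Proof of Theorem~\ref{thm:main}}\quad \emph{Part 1.} A finitely
presented residually finite group is sofic and has solvable word
problem. So Proposition~\ref{prop:upper} shows that $\beta$ must be
computable.

For the converse, apply Proposition~\ref{prop:transfer} to the formulas
$1-w_n$ from Theorem~\ref{thm:KMS}. This fixes $\La$, $k$, $\kappa$ and
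$\kappa'$. By~(\ref{eq:transfer}), for every decidable set $I$ we
obtain a group $H_I$ and a matrix $A_I\in M_k(\bbQ(\La\times H_I))$
with
\[\dim\ker A_I=c_0+\gamma\sum_{n\in I}2^{-\kappa n}.\]
Here $\gamma:=(1-1/p)2^{-\kappa'}$ and
$c_0:=3-\gamma/(2^\kappa-1)$ do not depend on $I$.

A computable $\xi\in[0,1]$ has a binary expansion
$\xi=\sum_{j\geq1}\xi_j2^{-j}$ with a computable sequence of digits.
For $1\leq i\leq\kappa$ let
\[I_i:=\{n\geq1:\ \xi_{\kappa(n-1)+i}=1\}.\]
Let $A$ be the block sum containing $2^{\kappa-i}$ copies of $A_{I_i}$
for each $i$. This is a matrix of size $(2^\kappa-1)k$ over the group
$\La\times H_{I_1}\times\cdots\times H_{I_\kappa}$, and
\[\dim\ker A=(2^\kappa-1)c_0
+\gamma\sum_{i=1}^\kappa\sum_{n\in I_i}2^{-\kappa(n-1)-i}
=(2^\kappa-1)c_0+\gamma\xi.\]
This group is finitely presented, residually finite and solvable of
derived length at most $3$. Lemma~\ref{lem:scaling} completes the
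proof.

\emph{Part 3.} The words of Lemma~\ref{lem:Hall} can be printed using a
binary counter. Repeat the argument above with these words and an
arbitrary $\xi\in[0,1]$.

\emph{Part 2.} This time apply Proposition~\ref{prop:transfer} to the
formulas of Corollary~\ref{cor:switch}, obtaining new values of $k$,
$\kappa$ and $\kappa'$. Put $\rho:=\kappa+1$ and $b:=2^\rho$. For each
admissible $f$ we obtain a $k\times k$ matrix $A_f$ over a finitely
presented group with
\begin{equation}\label{eq:Af}
\dim\ker A_f=c_1-2^{-\kappa'-1}\sum_{n\geq1}f(n)b^{-n},
\end{equation}
where $c_1$ is a rational number independent of $f$.

Suppose that $\xi\in[0,1]$ is $h$-approximable with
$h(n)=2^{o(n^2)}$, and let $q$ be as in Definition~\ref{dfn:approx}.
Put $q_0:=0$ and, for $n\geq1$, put $q_n:=q(\rho n)$ and
$d_n:=q_n-bq_{n-1}$. We have $|q_n-b^n\xi|\leq1$ for all $n\geq0$, so
\[|d_n|\leq b+1\quad\hbox{and}\quad\xi=\sum_{n\geq1}d_nb^{-n}.\]
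For each integer $l$ with $-b\leq l\leq b+1$, let $f_l(n):=1$ if
$d_n\geq l$, and let $f_l(n):=0$ otherwise. Then
$\sum_lf_l(n)=d_n+b+1$.

Each $f_l$ is admissible. Indeed, starting from the guess $0$ and then
using the current guesses for $q_n$ and $q_{n-1}$, we approximate
$f_l(n)$ with at most
\[1+h(\rho n)+h(\rho(n-1))\]
changes. This is less than $2^{n^2}$ for all large $n$. For the
finitely many other $n$ we build the correct value into the program,
and so need at most one change.

Let $A$ be the block sum of the $2b+2$ matrices $A_{f_l}$, taken over
the direct product of their groups. By~(\ref{eq:Af}),
\[\dim\ker A=(2b+2)c_1-2^{-\kappa'-1}\Big(\xi+\frac{b+1}{b-1}\Big).\]
By Lemma~\ref{lem:reals}, the $2^{o(n^2)}$-approximable numbers are
closed under rational affine maps, so Lemma~\ref{lem:scaling} applies.

Finally, there is a finitely presented group that contains every
finitely presented group~\cite{Hig61}, and it serves for all $\beta$ at
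once. \qed

\textbf{Remark}\quad Part 1 fails for metabelian groups. A finitely
generated metabelian group embeds in a finite product of linear groups
over fields~\cite{Weh80}, so its word problem is solvable in polynomial
time~\cite{LipZal77,Sim79}. The proof of Proposition~\ref{prop:upper}
then computes $n$ binary places of any kernel dimension in time bounded
by a tower of exponentials of fixed height. By the time hierarchy
theorem, this is impossible for $\sum_{n\in I}4^{-n}$ for some
decidable set $I$. \fin

\section{Closing remarks}\label{sec:closing}

We have not determined the set of kernel dimensions for all finitely
presented groups. Theorem~\ref{thm:main} shows that it is larger than
the most natural guess, the weakly computable numbers. Our method
reaches $2^{o(n^2)}$ changes of mind because each round of queries
in~(\ref{eq:D}) multiplies the length of the formula by a constant. The
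upper bound of Proposition~\ref{prop:upper} is far larger, and we do
not know which is nearer the truth.

That upper bound also assumes soficity, which we do not claim for the
groups in part 2. The determinant inequality used in its proof does not
hold for all groups, according to the recent
preprint~\cite{OAI-det}. Without such an inequality, the same argument
shows only that a kernel dimension over a finitely presented group is
the infimum of a sequence of rationals computable from the halting
problem.

The most important open case is that of torsion-free groups, or more
generally of groups whose finite subgroups have bounded order. Recent
preprints construct torsion-free groups with zero divisors in positive
characteristic~\cite{OAI-zero,Iva26}, and with non-trivial projections
in the reduced $C^\ast$-algebra~\cite{OAI-KK}. Neither statement
provides a rational matrix with a kernel of non-integral dimension, and
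we have not been able to obtain one. Our construction depends on the
projections $1_{C_n}$, which come from finite subgroups of unbounded
order.

\begin{thebibliography}{99}

\bibitem{AmbWeiZhe00}
K.~Ambos-Spies, K.~Weihrauch, and X.~Zheng.
\newblock Weakly computable real numbers.
\newblock {\em J. Complexity}, 16(4):676--690, 2000.

\bibitem{Ati76}
M.~F. Atiyah.
\newblock Elliptic operators, discrete groups and von Neumann algebras.
\newblock {\em Ast\'erisque}, 32--33:43--72, 1976.

\bibitem{Aus13}
T.~Austin.
\newblock Rational group ring elements with kernels having irrational dimension.
\newblock {\em Proc. Lond. Math. Soc.}, 107:1424--1448, 2013.

\bibitem{Bar89}
D.~A. Barrington.
\newblock Bounded-width polynomial-size branching programs recognize exactly those languages in $NC^1$.
\newblock {\em J. Comput. System Sci.}, 38:150--164, 1989.

\bibitem{Bux04}
K.-U. Bux.
\newblock Finiteness properties of soluble arithmetic groups over global function fields.
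\newblock {\em Geom. Topol.}, 8:611--644, 2004.

\bibitem{EleSza05}
G.~Elek and E.~Szab\'o.
\newblock Hyperlinearity, essentially free actions and $L^2$-invariants. The sofic property.
\newblock {\em Math. Ann.}, 332:421--441, 2005.

\bibitem{Gra14}
{\L}.~Grabowski.
\newblock On Turing dynamical systems and the Atiyah problem.
\newblock {\em Invent. Math.}, 198:27--69, 2014.

\bibitem{Gra16}
{\L}.~Grabowski.
\newblock Irrational $l^2$ invariants arising from the lamplighter group.
\newblock {\em Groups Geom. Dyn.}, 10:795--817, 2016.

\bibitem{Gro12}
T.~Groth.
\newblock Thesis on $\ell^2$-Betti numbers of finitely presented groups, Universit\"at G\"ottingen, 2012; see the account in~\cite{LohUsc22}.

\bibitem{Hal54}
P.~Hall.
\newblock Finiteness conditions for soluble groups.
\newblock {\em Proc. London Math. Soc. (3)}, 4:419--436, 1954.

\bibitem{Hig61}
G.~Higman.
\newblock Subgroups of finitely presented groups.
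\newblock {\em Proc. Roy. Soc. London Ser. A}, 262:455--475, 1961.

\bibitem{HigNeuNeu49}
G.~Higman, B.~H. Neumann, and H.~Neumann.
\newblock Embedding theorems for groups.
\newblock {\em J. London Math. Soc.}, 24:247--254, 1949.

\bibitem{Iva26}
S.~V. Ivanov.
\newblock Zero divisors in group algebras of torsion-free groups in odd characteristic.
\newblock Preprint, arXiv:2610.17662.

\bibitem{KhaMyaSap17}
O.~Kharlampovich, A.~Myasnikov, and M.~Sapir.
\newblock Algorithmically complex residually finite groups.
\newblock {\em Bull. Math. Sci.}, 7:309--352, 2017. arXiv:1204.6506.

\bibitem{LehWag13}
F.~Lehner and S.~Wagner.
\newblock Free lamplighter groups and a question of Atiyah.
\newblock {\em Amer. J. Math.}, 135:835--849, 2013.

\bibitem{LipZal77}
R.~J. Lipton and Y.~Zalcstein.
\newblock Word problems solvable in logspace.
\newblock {\em J. ACM}, 24:522--526, 1977.

\bibitem{LohUsc22}
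C.~L\"oh and M.~Uschold.
\newblock $L^2$-Betti numbers and computability of reals.
\newblock arXiv:2202.03159.

\bibitem{Luc94}
W.~L\"uck.
\newblock Approximating $L^2$-invariants by their finite-dimensional analogues.
\newblock {\em Geom. Funct. Anal.}, 4:455--481, 1994.

\bibitem{Luc02}
W.~L\"uck.
\newblock {\em $L^2$-invariants: theory and applications to geometry and $K$-theory}.
\newblock Springer, Berlin, 2002.

\bibitem{OAI-det}
OpenAI.
\newblock A counterexample to the group-ring determinant conjecture.
\newblock Preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{OAI-KK}
OpenAI.
\newblock A torsion-free counterexample to the Kadison--Kaplansky projection conjecture.
\newblock Preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{OAI-zero}
OpenAI.
\newblock A torsion-free group algebra with zero divisors.
\newblock Preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{PicSchZuk15}
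M.~Pichot, T.~Schick, and A.~\.Zuk.
\newblock Closed manifolds with transcendental $L^2$-Betti numbers.
\newblock {\em J. Lond. Math. Soc.}, 92:371--392, 2015.

\bibitem{RetZhe21}
R.~Rettinger and X.~Zheng.
\newblock Computability of real numbers.
\newblock In {\em Handbook of Computability and Complexity in Analysis}. Springer, 2021.

\bibitem{Sap15}
M.~Sapir.
\newblock Minsky machines and algorithmic problems.
\newblock arXiv:1504.07736.

\bibitem{Sim79}
H.-U. Simon.
\newblock Word problems for groups and contextfree recognition.
\newblock In {\em Fundamentals of Computation Theory}, pages 417--422. Akademie-Verlag, Berlin, 1979.

\bibitem{Weh80}
B.~A.~F. Wehrfritz.
\newblock On finitely generated soluble linear groups.
\newblock {\em Math. Z.}, 170:155--167, 1980.

\end{thebibliography}

\end{document}
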